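\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\def\Z{\mathbb Z}
\def\Si{\Sigma}
\def\la{\langle}
\def\ra{\rangle}

\title{\bf Prescribing the Gromov Invariants\\ of a Symplectic Four-Manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The Gromov invariants of a symplectic four-manifold with $b^+>1$ form a Laurent polynomial, the Taubes series. Taubes identified it with the Seiberg-Witten invariant and showed that it obeys several constraints [T1], and Ionel and Parker [IP] related it to the invariants of Ruan and Tian [RT]. These results do not say which polynomials occur. For a minimal complex surface of general type the series has two terms, while the surgeries of Fintushel and Stern [FS1] produce Alexander polynomials of fibered knots and links.

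We prove a converse to Taubes' constraints (Theorem \ref{main}). Take any integer polynomial $P$ which has degree at most one in each of $x_1,\dots,x_n$, is Laurent in $t_1,\dots,t_m$, and is symmetric up to sign. For all large $d_1,\dots,d_n$, it is the Seiberg-Witten invariant of a simply connected four-manifold, with the variables standing for orthogonal classes of squares $d_i$ and $0$. If the constant term is $1$ and lies at a vertex of the Newton polytope, the manifold can be taken symplectic with Taubes series $P$. The coefficients of $P$ can be varied without changing the homeomorphism type.

As a consequence we determine exactly which collections of numbers are the genus one Ruan-Tian invariants of square zero classes in a minimal four-manifold with $b^+>1$. We also find that Taubes' constraints are sufficient, up to rescaling the intersection form, when the canonical class has positive square and there are at most six basic classes modulo null classes. For larger sets of basic classes our converse is not complete: it needs them to lie at the vertices of a box, and we do not know whether they always do.

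\section{The Taubes Series}

Let $X$ be a closed oriented four-manifold with $b^+>1$ and $H_1(X)$ torsion-free, and identify $H^2(X)$ with $H_2(X)$. Its Seiberg-Witten invariant is a function on characteristic classes, defined up to an overall sign, and $k$ is {\em basic} if $SW(k)\ne0$. Basic classes satisfy
\begin{equation}\label{basic}
SW(-k)=(-1)^{(\chi+\sigma)/4}SW(k),\qquad k^2\ge 2\chi+3\sigma ,
\end{equation}
and the adjunction inequality $|k\cdot\Si|+\Si^2\le 2g-2$ for every homologically essential embedded surface of genus $g\ge1$ with $\Si^2\ge0$ ([KM], [MST]). Given a characteristic class $\kappa$ and symbols $t_A$ with $t_{A+B}=t_At_B$, put
$$
SW_{X,\kappa}=\sum_A SW(2A-\kappa)\,t_A .
$$

When $X$ is symplectic with canonical class $\kappa$, this equals the Taubes series $GT_X=\sum Gr(A)\,t_A$, which counts embedded $J$-holomorphic curves. If $X$ is also minimal, Taubes' theorems [T1] give the following constraints.
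\begin{enumerate}
\item[(a)] $Gr(0)=1$, and $0$ is a vertex of the convex hull of the support. (All other classes in the support have positive area.)
\item[(b)] $Gr(\kappa-A)=\varepsilon\,Gr(A)$ for a fixed sign $\varepsilon$.
\item[(c)] $A\cdot(\kappa-A)=0$ and $A\cdot B\ge0$ for all $A,B$ in the support.
\end{enumerate}

\begin{defn}
Let $\Lambda$ be a lattice with a possibly degenerate symmetric form, and let $\kappa\in\Lambda$ have $\kappa^2>0$. An element of $\Z[\Lambda]$ is {\em admissible} if its support generates $\Lambda$ and it satisfies (a), (b) and (c). It is {\em cubical} if in addition there are positive rational numbers $w_1,\dots,w_n$ and a homomorphism $\phi:\Lambda\to\Z^n$ which takes $\kappa$ to $(1,\dots,1)$, takes the support into $\{0,1\}^n$, and satisfies $A\cdot B=\sum w_i\phi_i(A)\phi_i(B)$.
\end{defn}

This last condition concerns only the intersection numbers of the classes in the support. For small supports it is automatic.

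\begin{lemma}\label{six}
An admissible series whose support has at most six elements modulo the null space of the form is cubical.
\end{lemma}

\begin{proof}
Modulo the null space, the support is $\{0,\kappa,A,A',B,B'\}$ with $A'=\kappa-A$ and $B'=\kappa-B$, repetitions being allowed. Give $\Z^4$ the weights $A\cdot B$, $A\cdot B'$, $A'\cdot B$, $A'\cdot B'$, which are nonnegative by (c). Send $\kappa$, $A$, $B$ to $(1,1,1,1)$, $(1,1,0,0)$, $(1,0,1,0)$, and $0,A',B'$ to the complementary vectors. By (c) this preserves all products. After deleting the coordinates of weight zero the target is positive definite. A linear relation among classes in the support is sent to a vector of length zero, so the assignment extends to a homomorphism.
\end{proof}

Fintushel and Stern [FS1] realized every monic symmetric polynomial in one variable with value $\pm1$ at $1$, and the Alexander polynomials of fibered links. Examples in which $\kappa$ splits into several disjoint surfaces appear in [M] and [FS2]. Our construction combines link surgery with a variant of the sums along higher genus surfaces used in [FS3]. Its invariants will be computed from two gluing formulas.

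\begin{enumerate}
\item Let $L$ be a link of two or more components in a closed oriented three-manifold $Y$, whose classes form a basis of $H_1(Y)$. Then $H_1(Y\setminus L)=H_1(Y)$. For each component $\gamma$, sum $S^1\times Y$ along $S^1\times\gamma$ with a fiber of a blowup of the elliptic surface $E(\nu_\gamma)$. In the resulting manifold $Z$ write $T_a=[S^1\times a]$ and $t_a=t_{T_a}$ for $a\in H_1(Y)$. Up to a sign and a monomial, the Seiberg-Witten series of $Z$ is
\begin{equation}\label{link}
\Delta(Y\setminus L)\ \prod_\gamma(1-t_\gamma)^{\nu_\gamma-1}\prod_E(1+t_E),
\end{equation}
where $\Delta$ is the Alexander polynomial and $E$ runs over the exceptional classes. This is the theorem of Meng and Taubes [MT] combined with the product formula of [T2] and the blowup formula; see also [FS1] and [McT].

\item Let $X$ be the sum of $X_1$ and $X_2$, both with $b^+>1$, along an essential surface $\Si$ of genus $g\ge2$ and square zero. Let $k$ be a characteristic class whose restriction to the neck $\Si\times S^1$ is pulled back from $\Si$, with $k\cdot\Si=2g-2$. Morgan, Szab\'o and Taubes ([MST], Theorem 3.1) prove that
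\begin{equation}\label{mst}
\sum SW_X(k')=\pm\sum SW_{X_1}(l_1)\,SW_{X_2}(l_2),
\end{equation}
with a sign independent of $k$. The sums run over the classes $k'$, $l_1$, $l_2$ which agree with $k$ on the respective halves $X_i\setminus\Si$ and satisfy $k'^2=k^2$ and $l_1^2+l_2^2=k^2-8(g-1)$.
\end{enumerate}

The polynomials (\ref{link}) are hard to prescribe in full. In the next two sections we prescribe only their extreme terms with respect to certain surfaces. In Section 4 we use (\ref{mst}) to discard all the other terms.

\section{The Manifold of a Graph}

Fix $m\ge0$ and $N\ge2$, and call $1,\dots,N$ {\em colors}. The input of the construction is a finite list of pairs $(J,a)$ with $J\subset\{2,\dots,N\}$ and $a\in\Z^m$. The list is {\em positive} if there is a linear function $w$ on $\Z^m$ such that $w(a)>0$ for every pair with $J=\emptyset$.

For each pair take an oriented cycle with $N$ edges, one of each color. Call these cycles {\em petals}, and join them at one common vertex. Direct the edge of color $c$ along its petal if $c\notin J$ and against it if $c\in J$. Label the edge of color $1$ by $\rho_e=a$ and the other edges by $\rho_e=0$. The purpose of this graph is the following property.
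\begin{quote}
$(*)$ If the edges with colors in a set $I$ are reversed, the directed cycles are the petals with $J=I$, run forward, and those with $J=I^c$, run backward. No two of them are disjoint.
\end{quote}
Encoding polynomials as determinants of graphs goes back to Valiant [V], and realizing determinants by Dehn surgery to Levine [L].

Let $R$ be a closed oriented surface whose standard generators, based at $x_0$, include dual pairs $\lambda_c,\beta_c$ for $c=2,\dots,N$, a generator $\delta_e$ for each edge, and $m$ further generators, which we identify with a basis of $\Z^m$. Push the $\beta_c$ off to disjoint simple curves, so that $\beta_c$ is crossed once by $\lambda_c$ and by no other generator. In $Y_0=R\times S^1$, let $z\in\mathbb R/\Z$ be the second coordinate and $\lambda_1$ the circle factor. Set
$$
\Si_1=R\times\{0\},\qquad \Si_c=\beta_c\times S^1\quad(c\ge2),
$$
oriented so that $\lambda_c\cdot\Si_c=1$.

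Now choose a link in $Y_0$ with the following components:
\begin{itemize}
\item a curve of color $c$ homotopic to $\lambda_c$, for each $c$;
\item a curve $\gamma_e$ of color $c$ homotopic to $\delta_e\lambda_c$, for each edge $e$ of color $c$;
\item a curve of color $1$ homotopic to $\delta\lambda_1$, for each remaining generator $\delta$.
\end{itemize}
Each is to cross the surface of its own color once and miss the other surfaces. The components normally generate $\pi_1(Y_0)$ and form a basis of $H=H_1(Y_0)$. We route the $\gamma_e$ as follows. Place the vertices of the graph at distinct points near $(x_0,\frac12)$. Let $\gamma_e$ run from the tail of $e$ to its head along an arc which misses all the $\Si_c$ and follows a loop of class $\rho_e$, and then close up by a return arc. After a perturbation the link is embedded, and it crosses a small disk $U_v$ at each vertex $v$ in one direction, once for each edge at $v$.

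Next we tie a figure-eight knot into each $\gamma_e$. The fiber surface of this knot is the plumbing of a positive and a negative Hopf band along a square, and this square lies in a sphere separating the two bands. Let $\xi$ be the core of the band on the negative side, pushed into a slightly earlier fiber. Let $\zeta$ be the other core, pushed into a slightly later fiber. Join each of them, in its fiber, by a short arc to a corner $o$ of the square. The two curves with their arcs then lie on opposite sides of the sphere, and each curve bounds a disk whose interior misses both curves and both arcs. Their fiber framings are $+1$ and $-1$, in whichever order we choose.

Replace a thin tube around $\gamma_e$ by a copy $V_e$ of the knot exterior, so that meridian disks are replaced by fibers. Arrange that $\xi_e$ lies in the fiber inserted at the tail of $e$ and $\zeta_e$ in the fiber inserted at its head, with the short product region between them following the first arc of $\gamma_e$. Give the framing $+1$ to the curve at the end of $e$ which comes first in the orientation of the petal. Call the result $Y_1$. It contains a link $L$, in which $\gamma_e$ is now a meridian of the knot, taken away from $o$ and pushed just outside $V_e$. The $\Si_c$ become surfaces in $Y_1$, with one new handle for each edge of color $c$.

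At each vertex, band a small circle in $U_v$ to all the curves $\xi_e$, $\zeta_e$ at $v$, along extensions of their arcs. This gives a null-homologous simple closed curve $C_v$, disjoint from $L$ and the $\Si_c$, lying in the surface obtained from $U_v$ by inserting the fibers. Let $C_v'$ be its push-off in that surface and $\mu_v$ its meridian. Define $Y$ by Dehn surgery on the $C_v$, killing the classes
$$
\mu_v+r_vC_v' .
$$
We take $r_v=1$, except at one vertex in each petal, other than the common one, where $r_v$ is an arbitrary integer.

Finally, let $\nu\ge2$ and $b\ge0$ have the same parity. In $E(\nu)$, smooth the union of a section and $(\nu+b)/2$ fibers, and blow up $b$ points on it. The result is a symplectic surface of square zero and genus $(\nu+b)/2$ which meets a fiber once. Form $Z$ as in (\ref{link}), using a chosen pair $(\nu_c,b_c)$ for the component $\lambda_c$ and $(2,0)$ for all other components. Place the $\Si_c$ in different slices $\{\theta_c\}\times Y$ and join them to these surfaces. We obtain {\em disjoint} surfaces in $Z$, still called $\Si_c$, of square zero and genus $g_c\ge2$. By changing $\nu_c$ we can give $g_c$ any sufficiently large value. The Euler characteristic and signature of $Z$ do not depend on the $r_v$, and $2\chi+3\sigma=-\sum b_c$.

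\begin{lemma}\label{pi1}
Both $Z$ and $Z\setminus\bigcup\Si_c$ are simply connected. The components of $L$ form a basis of $H_1(Y)=H$, and $a\mapsto T_a$ embeds $H$ as an isotropic subgroup of $H_2(Z)$.
\end{lemma}

\begin{proof}
The complement of a fiber in $E(\nu)$ is simply connected, so $\pi_1(Z)$ is the quotient of $\pi_1(Y)$ by the components of $L$. The disks bounded by the $\xi_e$ and $\zeta_e$, cut off by the $V_e$, fit together with the bands into a planar surface whose interior misses all the surgery curves. Its boundary consists of $C_v$ and of meridians of the figure-eight knots away from $o$. These meridians slide along $\partial V_e$ to $\gamma_e$ without meeting a band. The framings $\pm1$ at $v$ add up to zero, so the planar surface induces the framing $C_v'$. Thus $C'_v$ becomes trivial in $\pi_1(Y_1\setminus\bigcup C_v)$ once $L$ is killed, and the surgery relations reduce to $\mu_v=1$. It follows that $\pi_1(Z)$ is the quotient of $\pi_1(Y_1)$ by $L$. Killing $\gamma_e$ kills $\pi_1(V_e)$, and what remains is the quotient of $\pi_1(Y_0)$ by the original link, which is trivial. A meridian of $\Si_c$ contracts along a nodal fiber of $E(\nu_c)$.

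The components of $L$ therefore generate $H_1(Y)$. They form a basis because $H_1(Y)$ surjects onto $H$, the $C_v$ being null-homologous. Surfaces in $Y$ dual to this basis, capped with sections, are dual to the $T_\gamma$.
\end{proof}

\begin{lemma}\label{symp}
If the list is positive, the choices can be made so that $Z$ is symplectic and the $\Si_c$ are symplectic surfaces, for all values of the $r_v$.
\end{lemma}

\begin{proof}
There are distinct real numbers $u_v$ with
$$
\ell_e=w(\rho_e)+u_{{\rm head}(e)}-u_{{\rm tail}(e)}>0
$$
for every edge. Indeed, on a petal the only condition is that the signed sum of the $\ell_e$ be $w(a)$, and either both signs occur or $w(a)>0$. Extend $w$ to a closed 1-form on $R$ with $w(\lambda_c)>0$ for $c\ge2$ and $w(\delta_e)>\ell_e$. Put $\alpha=w+C\,dz$ with $C$ large, and place $v$ at $(x_0,\frac12+u_v/C)$. Each arc or closed curve in the link then has positive $\alpha$-integral. Keeping its projection to $R$ fixed, lift it so that $\alpha$ is constant on its tangent vector. As $C\to\infty$ the lift converges in $C^1$ to one with $z=\frac12$, or to one that goes once around $S^1$ at constant speed. So for large $C$ the link meets the $\Si_c$ as required and is positively transverse to $\ker\alpha$. Take the $U_v$ tangent to $\ker\alpha$.

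Let $\eta$ be an area form on $R$ plus $dz\wedge w'$, where $w'$ is a closed 1-form on $R$ that is nowhere zero along each $\beta_c$, with the appropriate signs. Then $\eta$ is positive on all the $\Si_c$, and $\alpha\wedge\eta>0$ for large $C$. Choose a thin tube $S^1\times D^2$ around each component on which $\alpha$ is pulled back from $S^1$, and make the surface crossing the tube a level disk near the core. On the tube $\eta$ is exact. Subtract the differential of a cut-off primitive, and add a large multiple of a bump form on $D^2$ which is positive wherever a change was made. All positivity is preserved, and now $\eta$ is pulled back from $D^2$ near the core. Hence $\alpha$ and $\eta$ extend over $V_e$, viewed as the mapping torus of an area-preserving map which is the identity near the boundary.

The form $\omega=d\theta\wedge\alpha+\eta$ on $S^1\times Y_1$ is symplectic. The tori $S^1\times C_v$ and their push-offs $S^1\times C_v'$ are Lagrangian, so $S^1\times Y$ is obtained by Luttinger surgeries [ADK]. The tori $S^1\times\gamma$ are symplectic and meet the surfaces $\{\theta_c\}\times\Si_c$ positively and orthogonally. Gompf's sum of pairs ([G], Theorem 1.4) completes the construction. With $S^1$ of length one, $\omega(T_a)=\alpha(a)$.
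\end{proof}

\section{The Corners of the Series}

We now evaluate (\ref{link}). The torsion of $R\times S^1$ is $(1-t_{\lambda_1})^{-\chi(R)}$. Inserting $V_e$ multiplies it by $1-3t_{\gamma_e}+t_{\gamma_e}^2$, and removing a component $\gamma$ multiplies it by $1-t_\gamma$. So without the Dehn surgeries the series would be
$$
\Pi=(1-t_{\lambda_1})^{-\chi(R)}\prod_e(1-3t_{\gamma_e}+t_{\gamma_e}^2)\prod_\gamma(1-t_\gamma)^{\nu_\gamma}\prod_E(1+t_E).
$$
Each class appearing here has intersection number $1$ with one $\Si_c$ and $0$ with the others. Group the factors accordingly as $\Pi=\prod\Pi_c$. Then $\Pi_c$ has constant term $1$ and top term $(-1)^{b_c}t_{B_c}$, where
\begin{equation}\label{B}
B_c\cdot\Si_c=2g_c-2,\qquad B_c^2=-b_c .
\end{equation}
The classes $B_c,\Si_c$ are orthogonal to those of the other colors, and to $T_a$ for $a\in\Z^m$. Put $\kappa_Z=\sum B_c$.

Over the fraction field of $\Z[H]$ the space $Y_1\setminus L$ is acyclic. Hence the $\mu_v$ form a basis of the first homology of the complement of $L\cup\bigcup C_v$, and $C_v'=\sum M_{vv'}\mu_{v'}$, where $M$ is the matrix of equivariant linking numbers. The fillings that give $Y_1$ and $Y$ kill the bases $\mu_v$ and $\mu_v+r_vC'_v$. By multiplicativity of torsion, the surgeries multiply the Alexander polynomial by
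$$
D=\det(1+rM),\qquad r={\rm diag}(r_v).
$$
Since $M$ is Hermitian, $D$ is invariant under $t_a\mapsto t_{-a}$. The symmetry (\ref{basic}) then fixes the monomial in (\ref{link}), and
\begin{equation}\label{SWZ}
SW_{Z,\kappa_Z}=\pm\,\Pi\cdot D .
\end{equation}

\begin{lemma}\label{entries}
The matrix $M$ is a sum of contributions from the edges. Let $e$ have tail $v$ and head $v'$, put $y=t_{\gamma_e}$, and let $f$ be the monodromy on the first homology of the fiber of $V_e$, with intersection form $\la\ ,\ \ra$. Up to an overall sign, $e$ contributes
$$
t_{\rho_e}\la(1-yf)^{-1}\xi,\zeta\ra\ \mbox{ to }M_{vv'},\qquad
t_{-\rho_e}\la yf(1-yf)^{-1}\zeta,\xi\ra\ \mbox{ to }M_{v'v},
$$
and it contributes $\la yf(1-yf)^{-1}\xi,\xi\ra$ and $\la yf(1-yf)^{-1}\zeta,\zeta\ra$ to $M_{vv}$ and $M_{v'v'}$.
\end{lemma}

\begin{proof}
Lift the $C_v$ to the universal abelian cover, using one lift of a ball containing all the vertices. The bands lift too, and the two sides of a band make opposite contributions to any intersection number. So the linking numbers are sums of linking numbers of the curves $\xi_e,\zeta_e$, oriented as parts of the $C_v$ and taken with their fiber framings.

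Sweeping a cycle $x$ in a fiber once around $V_e$ gives a homology from $x$ to $yf(x)$. Thus $x$ bounds, up to sign, the sweep of $(1-yf)^{-1}x$. This chain lies over $V_e$, so curves belonging to different edges do not link. The sweep of $\xi$ first meets $\zeta$ at the end of the short product region, whose class is $\rho_e$. The sweep of $\zeta$ first meets $\xi$ at the end of the return arc, whose class is $\gamma_e-\rho_e$. Each curve first meets itself after a full turn. These give the four expressions.
\end{proof}

For a set $I$ of colors, define the {\em $I$-corner} of the series to be the sum of the terms $t_A$ with $A\cdot\Si_c=2g_c-2$ for $c\in I$ and $A\cdot\Si_c=0$ for $c\notin I$.

\begin{prop}\label{corner}
Given integers $p_{J,a}$, one for each petal, the $r_v$ can be chosen so that for every $I$ the $I$-corner of $\Pi\cdot D$ is $D_I\cdot\prod_{c\in I}(-1)^{b_c}t_{B_c}$, where
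\begin{equation}\label{DI}
D_I=1+\sum_{(J,a):\,J=I}p_{J,a}\,t_a+\sum_{(J,a):\,J=I^c}p_{J,a}\,t_{-a}.
\end{equation}
In the situation of Lemma \ref{symp}, the canonical class of $Z$ is $\kappa_Z$.
\end{prop}

\begin{proof}
Replace $t_A$ by $t_A\prod s_c^{A\cdot\Si_c}$. This multiplies the variable $y$ of an edge of color $c$ by $s_c$ and leaves $t_{\rho_e}$ alone. Let $s_c\to0$ for $c\notin I$ and $s_c\to\infty$ for $c\in I$. The contributions of an edge in Lemma \ref{entries} have the limits
$$
\begin{array}{c|ccc}
 & M_{vv'} & M_{v'v} & M_{vv},\ M_{v'v'}\\ \hline
y\to0 & \la\xi,\zeta\ra\,t_{\rho_e} & 0 & 0\\
y\to\infty & 0 & \la\xi,\zeta\ra\,t_{-\rho_e} & 0
\end{array}
$$
with $\la\xi,\zeta\ra=\pm1$. In particular $D$ has a finite limit $D_I$, and the $I$-corner of $\Pi\cdot D$ is $D_I$ times the $I$-corner of $\Pi$.

The limit of $M$ is a weighted adjacency matrix of the graph with the colors in $I$ reversed. Expand $\det(1+rM)$ as a sum over collections of disjoint directed cycles. By $(*)$, such a collection is empty or is a single petal. A petal contributes $t_a$ or $t_{-a}$, times its one free coefficient $r_v$, times a sign that is the same in both directions. Choosing $r_v=\pm p_{J,a}$ gives (\ref{DI}).

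For the last statement, expand the entries of $M$ in positive powers of the $y$. Every nonconstant term of $D$ is then the class of a cycle made of arcs running forward along the $\gamma_e$, so it has positive area. The same is true of $\Pi$. Thus the constant term of (\ref{SWZ}) is its unique term of least area, and by (a) the canonical class is $\kappa_Z$.
\end{proof}

\section{Realization of the Series}

Let $\Si$ be a closed surface of genus $g\ge2$, and let $\Si\to S^1$ be a map that is onto on $\pi_1$ and constant on a subsurface of genus $g-1$. Use it to pull back the exterior of a fibered knot of genus $h\ge2$. The result is a bundle $W\to\Si$ with boundary $\Si\times S^1$, whose fiber is the Seifert surface. Because a knot group is normally generated by a meridian, $\pi_1(W)$ is normally generated by a boundary section. Also $H_1(W)=H_1(\Si)$, and collapsing the fibers to disks gives a degree one map $W\to\Si\times D^2$.

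Products of standard curves in the subsurface and in the fiber are tori of square zero in $W$. They span a sum of hyperbolic planes of total rank $4(g-1)h$. An Euler characteristic count shows that these {\em product tori}, together with $\Si$, span $H_2(W;\mathbb Q)$.

Capping off the fibers gives a closed symplectic surface bundle $\overline W$ with symplectic section $\Si$ and fiber $\Phi$. By adjunction, a basic class $k$ of $\overline W$ is orthogonal to the product tori, so it is a combination of $\Si$ and $\Phi$. Then
$$
8(g-1)(h-1)\le k^2=2(k\cdot\Si)(k\cdot\Phi)\le 2(2g-2)(2h-2).
$$
Hence the only basic classes are $\pm\kappa_{\overline W}$, and by (a) their invariants are $\pm1$. This is the argument of [FS3].

Now form $X$ from $Z$ by replacing a neighborhood of each $\Si_c$ by such a bundle $W_c$, of fiber genus $h_c$. In other words, we sum with the $\overline W_c$. By Lemma \ref{pi1}, $X$ is simply connected, as are the intermediate manifolds. It is symplectic in the situation of Lemma \ref{symp}. The degree one map $X\to Z$ embeds $H^2(Z)$ isometrically in $H^2(X)$, and we regard it as a sublattice. Comparing ranks, its orthogonal complement is the span of the product tori. Thus
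\begin{equation}\label{chi}
\sigma(X)=\sigma(Z),\qquad \chi(X)=\chi(Z)+4\sum(g_c-1)h_c .
\end{equation}

\begin{lemma}\label{keep}
Let $l\in H^2(Z)$ be characteristic, with $l\cdot\Si_c=\epsilon_c(2g_c-2)$ and $\epsilon_c=\pm1$ for all $c$. Then, with a sign independent of $l$ and the $\epsilon_c$,
$$
SW_X\Big(l+2\sum\epsilon_ch_c\Si_c\Big)=\pm\,SW_Z(l)\prod_{\epsilon_c=1}(-1)^{(g_c-1)h_c}.
$$
\end{lemma}

\begin{proof}
We can treat the surfaces one at a time. Suppose that $l\cdot\Si=2g-2$, and apply (\ref{mst}) to $k=l+2h\Si$. A class $k'$ with the same restrictions differs from $k$ by a class coming from $H_2(\Si\times S^1)$. The tori $\delta\times S^1$ bound in $W$, so $k'-k$ is a multiple of $\Si$, and $k'^2=k^2$ forces $k'=k$.

On the right side only $l_2=\kappa_{\overline W}$ can contribute. It does agree with $k$ on $W$, since the two classes agree on $\Si$ and the product tori, and $H^2(W)$ is torsion-free. The class $l_1$ differs from $l$ by a multiple of $\Si$, and
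$$
l_1^2=l^2+8h(g-1)-8(g-1)-8(g-1)(h-1)=l^2
$$
forces $l_1=l$. So the invariant of $k$ is that of $l$, times a fixed sign. The case $l\cdot\Si=2-2g$ follows from (\ref{basic}). The sign there differs by $(-1)^{(g-1)h}$, because $(\chi+\sigma)/4$ has increased by $(g-1)h$.
\end{proof}

\begin{lemma}\label{discard}
There is a constant $h_0$, independent of the $r_v$, such that if all $h_c\ge h_0$ then every basic class $k$ of $X$ lies in $H^2(Z)$ and has $|k\cdot\Si_c|=2g_c-2$ for all $c$.
\end{lemma}

\begin{proof}
Adjunction for the product tori gives $k\in H^2(Z)$. Let $F_c$ be a fiber of $E(\nu_c)$. The pairs $\Si_c,F_c$ span orthogonal hyperbolic planes in $H^2(Z)$; let $k'$ be the component of $k$ in their orthogonal complement. In $X$ the torus $F_c$ becomes a surface of genus $1+h_c$ and square zero. Therefore
$$
|k\cdot\Si_c|\le2g_c-2,\qquad |k\cdot F_c|\le 2h_c .
$$

To bound $k'$, first set all $r_v=0$. The orthogonal complement contains classes of positive square, coming from $E(\nu_c)$, so it has a rational basis of such classes. By tubing, represent them by connected surfaces of positive genus which miss the $\Si_c$ and the null-homologous tori $S^1\times C_v$. These surfaces are present in $X$ for all $r_v$ and $h_c$. They remain a rational basis of the complement, because their intersection numbers and $b_2(Z)$ do not change. Adjunction now gives $k'^2\le C_0$, with $C_0$ independent of the $r_v$ and $h_c$.

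By (\ref{basic}) and (\ref{chi}),
$$
8\sum(g_c-1)h_c-\sum b_c\ \le\ k^2\ \le\ 4\sum|k\cdot\Si_c|\,h_c+C_0 .
$$
The numbers $k\cdot\Si_c$ are even. If one of them is not $\pm(2g_c-2)$, it follows that $8h_c\le C_0+\sum b_c$.
\end{proof}

So for large $h_c$ the series of $X$ consists of the corners of the series of $Z$. To write it down, put $A_c=B_c+2h_c\Si_c$ and $\kappa=\sum A_c$. This class is characteristic, since $\kappa_Z$ is and the product tori span an even lattice. By (\ref{B}), the $A_c$ are orthogonal to one another and to $T_a$ for $a\in\Z^m$, and
\begin{equation}\label{square}
A_c^2=8(g_c-1)h_c-b_c .
\end{equation}
Equation (\ref{SWZ}), Proposition \ref{corner} and the last two lemmas combine to give
\begin{equation}\label{final}
SW_{X,\kappa}=\pm\sum_I D_I\prod_{c\in I}(-1)^{b_c+(g_c-1)h_c}\;t_{A_c}.
\end{equation}

\begin{theorem}\label{main}
Let $n\ge1$ and $m\ge0$, let $S\subset\{0,1\}^n\times\Z^m$ be finite, and let $\varepsilon=\pm1$. There is a number $d_0$ such that the following holds for all integers $d_1,\dots,d_n\ge d_0$. Let $P(x_1,\dots,x_n,t_1,\dots,t_m)$ be any Laurent polynomial with integer coefficients and exponents in $S$ which satisfies
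$$
x_1\cdots x_n\,P(x^{-1},t^{-1})=\varepsilon\,P(x,t).
$$
Then there is a closed simply connected smooth four-manifold $X$ with $b^+>1$, and there are linearly independent, pairwise orthogonal classes $K_i,T_j\in H_2(X)$ with $K_i^2=d_i$ and $T_j^2=0$, such that $\kappa=\sum K_i$ is characteristic and
$$
SW_{X,\kappa}=\pm P(t_{K_1},\dots,t_{K_n},t_{T_1},\dots,t_{T_m}).
$$
The homeomorphism type of $X$ depends only on $S$, $\varepsilon$ and the $d_i$.

If $0$ is a vertex of the convex hull of $S$ and $P$ has constant term $1$, then $X$ is a minimal symplectic manifold with canonical class $\kappa$ and Taubes series $P$.
\end{theorem}

\begin{proof}
Take $N=2n$, and replace $x_i$ by a product of two variables, of colors $2i-1$ and $2i$. Then $P$ has a coefficient $P_I(t)$ for each set $I$ of colors. It vanishes unless $I$ is a union of such pairs, and $P_{I^c}(t)=\varepsilon P_I(t^{-1})$. Let the list consist of all $(J,a)$ with $1\notin J$ such that either $a=0$ or $(J,a)$ comes from $S$. By (\ref{DI}) we can choose the $p_{J,a}$ so that $D_I=P_I$ whenever $1\notin I$. Then $D_I=\varepsilon P_I$ whenever $1\in I$.

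Under the last hypothesis of the theorem, $p_{\emptyset,0}=0$. In that case replace the pair $(\emptyset,0)$ by a second copy of $(\{2\},0)$, again with coefficient zero. The list is now positive, because $0$ is a vertex. The number of edges of each color has not changed.

Fix large genera $g_c$ such that $g_{2i-1}-1$ and $g_{2i}-1$ are coprime. Put $b_{2i}=0$. There are two values $b\in\{1,\dots,16\}$ with $d_i+b$ divisible by $8$, and they give opposite signs $(-1)^{b+(d_i+b)/8}$. Let $b_{2i-1}$ be the one for which this sign is $\varepsilon$ if $i=1$, and $+1$ if $i>1$. These choices determine the $\nu_c$. Only finitely many choices arise as the $d_i$ vary, so a single $h_0$ serves in Lemma \ref{discard}. For large $d_i$, coprimality lets us solve
$$
(g_{2i-1}-1)h_{2i-1}+(g_{2i}-1)h_{2i}=(d_i+b_{2i-1})/8
$$
with all $h_c\ge \max(h_0,2)$.

Set $K_i=A_{2i-1}+A_{2i}$, and let the $T_j$ be the classes $T_a$ of the basis of $\Z^m$. By (\ref{square}), $K_i^2=d_i$. The $T_j$ are independent by Lemma \ref{pi1}, and orthogonality then shows that all the classes are independent. With our choice of signs, (\ref{final}) is $\pm P$. The intersection form of $X$ is odd, since $b_1>0$, and by (\ref{chi}) its rank and signature do not depend on $P$. Freedman's theorem [F] gives the statement about homeomorphism type.

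Suppose the list is positive, so that $X$ is symplectic. Its canonical class is basic and has degree $2g_c-2$ on a symplectic push-off of $\Si_c$. By Lemmas \ref{keep} and \ref{discard}, it equals $l+2\sum h_c\Si_c$ with $l$ basic for $Z$. Away from the $\Si_c$ it agrees with the canonical class $\kappa_Z$ of $Z$, so $l-\kappa_Z$ is a combination of the $\Si_c$. Both $l$ and $\kappa_Z$ vanish on the tori $F_c$, so $l=\kappa_Z$, and the canonical class of $X$ is $\kappa$. The sign is fixed by $Gr(0)=1$. Finally, $X$ is minimal, since an exceptional sphere would contribute a class of square $-1$ to the series.
\end{proof}

In the language of Section 1, the theorem has the following consequence.

\begin{cor}
Every cubical series is, after the form on $\Lambda$ is multiplied by a positive integer, the Taubes series of a simply connected minimal symplectic four-manifold with $b^+>1$. In particular this holds for every admissible series with at most six classes modulo the null space.
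\end{cor}

\begin{proof}
Identify the group $\Lambda$ with $\Z^m$. The map $A\mapsto(\phi(A),A-\phi_1(A)\kappa)$ embeds $\Lambda$ in $\Z^n\times\Z^m$ and sends $\kappa$ to $(1,\dots,1,0)$. It carries the series to a polynomial satisfying all the hypotheses of Theorem \ref{main}. Take $(d_i)$ to be a large integral multiple of $(w_i)$. The second statement follows from Lemma \ref{six}.
\end{proof}

\begin{rem}
We have not estimated $d_0$. One should not expect to remove it: for general $P$, the superconformal simple type property of [MMP] bounds $b^+$, and hence $m$, in terms of $\kappa^2$. The case $\kappa^2=0$ is not covered by the theorem.
\end{rem}

We end by returning to the Ruan-Tian invariants. Let $X$ be minimal with $b^+>1$, and let $Q$ be the part of $GT_X$ carried by classes of square zero. It counts the curves all of whose components are tori. By adjunction, these tori are orthogonal to every class in the support, and the formula of [IP] for toroidal classes reads
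\begin{equation}\label{tori}
Q=\prod_{A\ne0,\ A^2=\kappa\cdot A=0}F(t_A)^{RT(A,0)},\qquad F(t)=\exp\sum_{j\ge1}\mu(j)\,t^j .
\end{equation}
Here $\mu$ is the M\"obius function and $RT(A,0)$ is the genus one invariant, normalized as in [IP]. By (a), the product must be an integer polynomial with constant term $1$, and $0$ must be a vertex of its Newton polytope. There is no further restriction. In particular $Q$ need not be symmetric.

\begin{cor}
Every $Q\in\Z[t_1^{\pm1},\dots,t_m^{\pm1}]$ with these two properties is the product (\ref{tori}) for some simply connected minimal symplectic four-manifold with $b^+>1$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} with $n=1$ to $P=Q(t)+x\,Q(t^{-1})$.
\end{proof}

\end{document}
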